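# Higher rho invariants and moduli spaces of positive scalar curvature metrics for arbitrary fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piazza, Schick and Zenobi defined higher rho numbers of positive scalar curvature metrics for hyperbolic groups and groups of polynomial growth. They deduced that the moduli space of such metrics has infinitely many components when a certain cohomology group is one-dimensional. We construct an integral rho class in relative equivariant K-homology for every finitely generated group, and hence delocalized and relative rho numbers for all these groups. We then prove the moduli space theorem without hyperbolicity, polynomial growth or one-dimensionality. No form of the Novikov or Baum–Connes conjecture is assumed.

## 1. Introduction

Throughout, $\Gamma$ is a finitely generated group and "psc" means positive scalar curvature. A *$\Gamma$-manifold* is a smooth manifold with a proper cocompact action, not necessarily free. It is *spin* if the action lifts to a spin structure. We write $K^\Gamma_*(\underline E\Gamma,X)$ for the relative complex K-homology, with $\Gamma$-compact supports, of the map from $X$ to the universal proper $\Gamma$-space.

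Let $F$ be the conjugation module of finitely supported complex functions on the nontrivial finite-order elements of $\Gamma$. For $q=0,1$, let $F^q$ be the $(-1)^q$-eigenspace of $\gamma\mapsto\gamma^{-1}$. If $Z_\gamma$ denotes the centralizer of $\gamma$, then
$$H_k(\Gamma;F)=\bigoplus_{[\gamma]\neq[e],\ \gamma\text{ of finite order}}H_k(Z_\gamma;\mathbb C).$$
Each class in $H^k(Z_\gamma;\mathbb Z)$ defines a functional on this space. We call these functionals *integral*.

### Previous results

Let $M^n$ be a closed connected spin manifold with $n\ge5$ that admits a psc metric. Let $\Gamma=\pi_1M$, with classifying map $c_M\colon M\to B\Gamma$. Write $\mathcal M^+(M)$ for the space of psc metrics modulo diffeomorphisms.

*Rho numbers.* Piazza, Schick and Zenobi [PSZ] pair the analytic rho class with delocalized cyclic cohomology when $\Gamma$ is hyperbolic or has polynomial growth; see also [CWXY]. They pair it with $H^*(B\Gamma,M)$ when $\Gamma$ has property (RD) and polynomially bounded cohomology. Weinberger, Xie and Yu [WXY] obtain such numbers when the Baum–Connes map is split injective. Xie, Yu and Zeidler [XYZ] bound the rank of the psc bordism group from below, assuming that this map is rationally injective.

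*Moduli spaces.* Suppose $\Gamma$ is hyperbolic or has polynomial growth. By [PSZ, Theorem 1.1 and Chapters 13–14], $\mathcal M^+(M)$ has infinitely many components if, in a suitable degree, a conjugacy-class summand of $H^k(\Gamma;F^q)$ is one-dimensional. The same holds if $\ker c_M^*$ is one-dimensional and the complementary $\widehat A$-class vanishes. One-dimensionality, or alternatively finiteness of $\operatorname{Out}\Gamma$ in the first case, supplies a class fixed by a finite-index group of diffeomorphisms.

For arbitrary groups with torsion, the conclusion is known when $n\equiv3\pmod4$ [PS]. The results of [PS, XY] for $n\equiv1\pmod4$ need additional hypotheses on $\Gamma$, such as growth or embeddability conditions.

*Primary obstructions.* In 2026 OpenAI proved that psc manifolds are rationally inessential [O1]. Ma, Wang, Xie, Yu and Zhu then proved that the Dirac class of $M$ vanishes in $KO_n^\Gamma(\underline E\Gamma)$ for every $\Gamma$ [MWXYZ]. These theorems concern free actions, and they obstruct the existence of psc metrics rather than distinguish them.

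### New results

**Theorem A.** *Let $\Gamma$ be any finitely generated group. To each spin $\Gamma$-manifold $X^n$ without boundary and each invariant psc metric $g$ on $X$ one can assign a class*
$$\rho(X,g)\in K^\Gamma_{n+1}(\underline E\Gamma,X)$$
*with the following properties.*

1. *$\partial\rho(X,g)=[X]\in K^\Gamma_n(X)$.*
2. *$\rho$ is additive under disjoint unions. It is natural for spin isometries that are equivariant with respect to an isomorphism of groups.*
3. *Suppose $X=\partial V$ for a spin $\Gamma$-manifold $V$, and $g$ extends to an invariant psc metric on $V$ that is a product near $X$. Then $\rho(X,g)$ is the image of $[V,\partial V]$.*

By (1), $[X]$ vanishes in $K_n^\Gamma(\underline E\Gamma)$ also when the action is not free.

**Theorem B.** *For every CW complex $Y$ with a map to $B\Gamma$, the Chern character of $\rho$ is a natural homomorphism*
$$\operatorname{Pos}^{\rm spin}_n(Y)\longrightarrow\bigoplus_{k\equiv n+1\ (2)}H_k(B\Gamma,Y;\mathbb Q)\oplus H_k(\Gamma;F).$$
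*Moreover,*
$$\operatorname{rank}\operatorname{Pos}^{\rm spin}_n(B\Gamma)\ \ge\sum_{j\ge1,\ q\in\{0,1\}}\dim H_{n+1-4j-2q}(\Gamma;F^q).$$

Thus psc metrics have rho numbers for all classes in $H^*(B\Gamma,Y)$. They also have rho numbers for all classes in $HP^*(\mathbb C\Gamma;\langle\gamma\rangle)=\bigoplus_i H^{*+2i}(Z_\gamma;\mathbb C)$, where $\gamma\ne e$ has finite order. The rank bound is that of [XYZ] with its hypothesis removed.

**Theorem C.** *Let $M^n$ be a closed connected spin manifold with $n\ge5$ that admits a psc metric, and let $\Gamma=\pi_1M$. Suppose that one of the following holds for some $j\ge1$.*

- **(a)** *For $q=0$ or $q=1$, some integral functional is nonzero on $H_{n+1-4j-2q}(\Gamma;F^q)$.*
- **(b)** *$\widehat A_j(M)=0$ in $H^{4j}(M;\mathbb Q)$, and the kernel of $c_M^*$ on $H^{n+1-4j}(\Gamma;\mathbb Z)$ contains a class with nonzero image in rational cohomology.*

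*Then $\mathcal M^+(M)$ has infinitely many components.*

If the integral homology groups involved are finitely generated, as they are for hyperbolic groups and groups of polynomial growth, the integrality conditions are automatic. Then (a) only requires $H_k(\Gamma;F^q)\neq0$, and the condition on $c_M^*$ in (b) only requires a nonzero rational kernel.

**Corollary D.** *Let $M^n$ be a closed connected spin psc manifold with $n\ge5$. Suppose $\pi_1M$ contains an element $\gamma$ of finite order that is not conjugate to $\gamma^{-1}$. If $n\equiv1\pmod4$, then $\mathcal M^+(M)$ has infinitely many components. The same holds for every even $n$ if $Z_\gamma$ surjects onto $\mathbb Z$.*

Our invariants are defined on psc metrics, not on the whole analytic structure group, and we do not identify them with the analytic numbers of [PSZ]. Some restriction of this kind is necessary. A class in $K_*(M)$ with zero index lifts to the structure group, so a compatible relative pairing on that group forces it to annihilate $c_M^*H^*(B\Gamma;\mathbb Q)$. Such pairings for all $\Gamma$-coverings would make reduced assembly rationally injective, contrary to the counterexample in [O2].

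### Method

Section 2 proves a canonical version of the metric deformation of [O1], which was adapted to weighted scalar curvature in [MWXYZ]. Treating one coordinate at a time, telescoping the losses and iterating are ideas from [O1]. We give a complete proof because we need uniqueness, a path from the original metric, and control on cylindrical ends. The forcing term in our equation is modelled on spacetime harmonic functions [HKK].

Section 3 produces contracting maps into $\underline E\Gamma$, using a parameter manifold as in [CGM, O1, MWXYZ]. Section 4 constructs $\rho$ from these maps. Section 5 replaces invariant cohomology classes by a divisibility invariant.

## 2. Stretching a metric along many functions

For a metric $g$ and a measure $\mu=e^{-\phi}\operatorname{vol}_g$, put
$$S(g,\mu)=\operatorname{Sc}_g+2\Delta\phi-|d\phi|^2,\qquad \operatorname{div}U=\operatorname{div}_gU-U\phi .$$
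The operator $\operatorname{div}$ depends only on $\mu$. On a spin manifold with Dirac operator $\mathcal D$, expand $\int|\nabla\xi+\frac12d\phi\otimes\xi|^2\ge0$ and use the Lichnerowicz formula. For compactly supported spinors $\xi$ this gives
$$\|\mathcal D\xi\|^2\ge\tfrac14\int S(g,\mu)|\xi|^2\operatorname{vol}_g.\tag{2.1}$$

In this section $X^n$ carries a complete reference metric of bounded geometry. "Bounded" means bounded with all covariant derivatives. A *datum* $(g,\mu,\psi)$ consists of a bounded metric uniformly equivalent to the reference metric, a measure with $\phi$ bounded, and bounded functions $\psi=(\psi^1,\dots,\psi^N)$. Data carry the uniform $C^\infty$ topology.

**Theorem 2.1.** *Let $(g,\mu,\psi)$ be a datum, and let $s>0$ satisfy $|d\psi^i|_g\le s$ for all $i$. There is a continuous path of data $(g_t,\mu,\psi_t)$, $t\ge0$, starting at $(g,\mu,\psi)$, such that*
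$$g_t\ge g,\qquad|\psi^i_t-\psi^i|\le\tfrac1{10},\qquad|d\psi_t^i|_{g_t}\le2^{1-t}s,$$
$$S(g_t,\mu)\ge S(g,\mu)-C_ns^2\log(16N),$$
*where $C_n$ depends only on $n$. The path has two further properties.*

- **(a)** *It is determined by the datum and $s$, so it commutes with isomorphisms of data. It depends smoothly on the datum, with derivatives continuous in $t$.*
- **(b)** *Suppose $X$ has a cylindrical end $(-\infty,0]\times X_0$, with coordinate $u$. Suppose the datum converges, uniformly with all derivatives as $u\to-\infty$, to the product extension of a datum on $X_0$. Then the path converges in the same sense to the product extension of the path on $X_0$. The convergence is uniform for compact families of data and bounded $t$.*

### Step 1. A curvature identity

Let $y$ be a smooth function and put $r=|dy|$. On $\{r>0\}$ let $\nu=\nabla y/r$. For a smooth positive function $\omega(r)$ define
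$$g'=g+\omega\,\nu^\flat\otimes\nu^\flat,\quad c=(1+\omega)^{-1/2},\quad f=\sqrt{1-c^2},\quad v=f\nu,\quad\vartheta=\frac{r\omega'}{2(1+\omega)}.$$
Then $g'^{-1}=g^{-1}-v\otimes v$. Write $\mathcal Q(U)=(\operatorname{div}U)^2+2U(\operatorname{div}U)$. We claim that
$$S(g',\mu)-S(g,\mu)=\mathcal Q(v)+(\nu f)^2+(\nu c)^2+f^2|\mathrm{II}|^2+\vartheta(2-\vartheta)|\nabla^\Sigma\log r|^2,\tag{2.2}$$
where $\mathrm{II}$ is the second fundamental form of the level set $\Sigma$ of $y$.

Let $L=1/r$. The Gauss and Riccati equations give
$$\operatorname{Sc}_g=\operatorname{Sc}_\Sigma-2\nu(\operatorname{tr}\mathrm{II})-(\operatorname{tr}\mathrm{II})^2-|\mathrm{II}|^2-2L^{-1}\Delta^\Sigma L.$$
We also have $\Delta\phi=\nu\nu\phi+(\operatorname{tr}\mathrm{II})\nu\phi+\Delta^\Sigma\phi+\langle\nabla^\Sigma\log L,\nabla^\Sigma\phi\rangle$. Therefore
$$S(g,\mu)=S_\Sigma-2L^{-1}\Delta^\Sigma_\phi L-|\mathrm{II}|^2-\mathcal Q(\nu).$$
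Here $S_\Sigma$ is formed with the weight $\phi|_\Sigma$, and $\Delta_\phi^\Sigma=\Delta^\Sigma-\nabla^\Sigma\phi\cdot\nabla^\Sigma$.

Put $\ell=-\log c$. Passing to $g'$ replaces $(\phi,L,\nu,\mathrm{II})$ by $(\phi+\ell,e^\ell L,c\nu,c\,\mathrm{II})$. The first two terms change by
$$\big(2\Delta^\Sigma_\phi\ell-|\nabla^\Sigma\ell|^2\big)-2\big(\Delta^\Sigma_\phi\ell+\langle\nabla^\Sigma\log L,\nabla^\Sigma\ell\rangle\big).$$
Since $d\ell=\vartheta\,d\log r$, this equals the last term of (2.2). The third term changes by $f^2|\mathrm{II}|^2$. Finally, every function $a$ satisfies
$$\mathcal Q(a\nu)=a^2\mathcal Q(\nu)+2\nu(a^2)\operatorname{div}\nu+\nu\nu(a^2)-(\nu a)^2 .$$
Adding the cases $a=c$ and $a=f$ gives $\mathcal Q(\nu)-\mathcal Q(c\nu)=\mathcal Q(v)+(\nu f)^2+(\nu c)^2$. This proves (2.2).

### Step 2. The equation and the curvature loss

Put $\delta=1/N$ and $\Lambda=16\log(16N)$. Fix a smooth nondecreasing function $\kappa$ with $\kappa=0$ on $[0,\frac14]$, $\kappa=1$ on $[\frac12,\infty)$ and $\kappa'\le8$. Take
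$$\omega(r)=(\delta^2+4\kappa(r))r^2 .$$
Then $g'$ and $v$ are smooth functions of $\nabla y$, also where $\nabla y=0$. Since $0\le r\omega'\le2\omega+4$, we have $0\le\vartheta\le2$. Moreover,
$$|dy|_{g'}=rc\le\tfrac12,\qquad f\le\delta\ \text{ when }r\le\tfrac14 .$$

Let $b$ be the maximal solution of
$$b'=\delta+\Lambda zb+\tfrac12b^2,\qquad b(0)=0 .$$
It is odd, satisfies $b'\ge\delta$, and tends to $\pm\infty$ at the ends of an interval $(-z_0,z_0)$ with $z_0\le1$. Indeed, as long as it exists, $b(\frac14)\ge\delta/4$ and $b(\frac12)\ge\frac\delta4e^{\Lambda/16}=4$. The inequality $b'\ge b^2/2$ then forces blow-up by $z=1$.

Put $\hat f=\sqrt{f^2+\delta^2}$ and $H(z,f)=\Lambda z\hat f+b(z)$. For one bounded function $\psi$ with $|d\psi|\le1$, consider
$$\operatorname{div}v=H(z,f),\qquad z=y-\psi,\qquad\sup|z|<z_0 .\tag{2.3}$$
We claim that every solution satisfies
$$S(g',\mu)\ge S(g,\mu)-2\Lambda(v\psi)^2-5\Lambda\delta .\tag{2.4}$$

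On $\{r>0\}$ we have $\nu H=H_z(r-\nu\psi)+H_f\,\nu f$, and
$$(\nu f)^2+2fH_f\,\nu f\ge-f^2H_f^2\ge-\Lambda^2z^2\hat f^2 .$$
Hence (2.2) gives
$$S(g',\mu)-S(g,\mu)\ge2\Lambda zb\hat f+b^2+2fb'(r-\nu\psi)+2\Lambda\hat ff(r-\nu\psi).$$
Now $r-\nu\psi\ge-1$, $zb\ge0$ and $f\le\min(1,\hat f)$. By the equation for $b$, the first three terms sum to at least $-2\delta$.

If $r\le\frac14$, the last term is at least $-4\Lambda\delta^2$. If $r\ge\frac14$, then $r-\nu\psi\ge-(\nu\psi)^2$. Since $\hat f\le f+\delta$, the last term is then at least $-2\Lambda(v\psi)^2-2\Lambda\delta$.

This proves (2.4) on $\{r>0\}$, and by continuity on its closure. On the remaining open set $g'=g$.

### Step 3. Solving the equation

We show that (2.3) has a unique bounded solution, which depends smoothly on the data. The equation is elliptic, because $B=\partial v/\partial(\nabla y)$ is symmetric with positive eigenvalues $f'(r)$ and $f/r$.

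We use the Omori–Yau principle: a bounded function $w$ has a maximizing sequence along which $|\nabla w|\to0$ and $\nabla^2w\le o(1)g$.

*Uniqueness and openness.* Let $\mathcal L$ be uniformly elliptic, with bounded coefficients and zeroth-order coefficient at most $-\delta$. The principle gives $\sup|w|\le\delta^{-1}\sup|\mathcal Lw|$ for bounded $w$. By exhaustion and Schauder estimates, $\mathcal L$ is invertible between uniform Hölder spaces.

Since $H_z\ge\delta$, the linearization of (2.3) is such an operator, and the difference of two solutions is annihilated by such an operator. This proves uniqueness. The implicit function theorem gives openness of solvability and smooth dependence.

*Existence.* Replace $\psi$ by $\tau\psi$ with $0\le\tau\le1$. For $\tau=0$ the solution is $y=0$, so it suffices to prove a priori bounds.

Suppose $\sup z>0$. Along a maximizing sequence for $z$ we have $\nabla y-\tau\nabla\psi\to0$ and $\nabla^2y\le\tau\nabla^2\psi+o(1)g$. Hence $b(z)\le\operatorname{div}v\le C+o(1)$, where $C$ depends only on the data. The same argument applies to $\inf z$. So $z$ stays in a fixed compact subinterval of $(-z_0,z_0)$.

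For the gradient, use $\nabla_{\nabla y}v=B\nabla(r^2/2)$ and commute derivatives:
$$\operatorname{div}\big(B\nabla\tfrac{r^2}2\big)=\langle\nabla y,\nabla\operatorname{div}v\rangle+\operatorname{tr}(\nabla^2y\,B\,\nabla^2y)+(\operatorname{Ric}+\nabla^2\phi)(\nabla y,v).$$
Along a maximizing sequence for $r^2$, the left side is at most $o(1)$, and $\nabla\hat f\to0$. The trace is nonnegative and $|v|\le1$. If $\sup r>1$, we obtain $\delta r(r-1)\le Cr+o(1)$. Thus $\sup r\le1+C/\delta$.

The equation is now uniformly elliptic with bounded right side. The interior $C^{1,\alpha}$ estimate for divergence-form equations [GT, Chapter 13] and Schauder estimates bound all derivatives. This proves existence.

*Cylindrical ends.* In the situation of (b), let $y_0$ be the product extension of the solution on $X_0$. For $u\ll0$, the difference $w=y-y_0$ satisfies $\mathcal Lw=e$, with $\mathcal L$ as above and $e\to0$ uniformly as $u\to-\infty$. For small $\beta>0$ we have $\mathcal L\exp(\beta u)\le0$. The maximum principle gives, on $\{u\le u_0\}$,
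$$|w|\le\delta^{-1}\sup_{u\le u_0}|e|+\exp(\beta(u-u_0))\sup|w| .$$
So $w\to0$ uniformly, and its derivatives tend to zero by interpolation. The constants are uniform on compact families of data.

### Step 4. Iteration

Suppose $|d\psi^i|_g\le1$ for all $i$. Solve (2.3) successively for $\psi^1,\dots,\psi^N$, each time using the metric from the preceding step. This is allowed because the metrics increase. Call the whole procedure a *pass*. It gives functions $y^i$, vector fields $v_i$ and a final metric $g''$ with
$$|y^i-\psi^i|<1,\qquad|dy^i|_{g''}\le\tfrac12,\qquad\sum_i v_i\otimes v_i=g^{-1}-g''^{-1}\le g^{-1}.$$
Consequently $\sum_i(v_i\psi^i)^2\le\sum_i|v_i|_g^2\le n$. By (2.4), the pass lowers $S$ by at most $(2n+5)\Lambda$.

If instead $|d\psi^i|\le s$, and $\eta>0$ is given, apply a pass to $((s/\eta)^2g,\mu,\psi/\eta)$ and scale back. The functions move by less than $\eta$ and their gradient bound becomes $s/2$. The loss is at most $(2n+5)\Lambda s^2/\eta^2$.

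Repeat with $s_k=2^{-k}s$ and $\eta_k=\frac1{40}(\frac34)^k$ for $k\ge0$. Then $\sum\eta_k=\frac1{10}$ and $\sum s_k^2/\eta_k^2=2880s^2$.

It remains to join the $k$-th datum to the next one. On $[k,k+\frac12]$, keep the functions $\psi_k$ fixed and use the metrics obtained by applying the pass to $\tau\psi_k$, $0\le\tau\le1$. On $[k+\frac12,k+1]$, keep the metric fixed and interpolate linearly to the new functions. All the estimates hold along this path, and (a) and (b) follow from Step 3. ∎

## 3. Contracting maps to $\underline E\Gamma$

### Targets and parameter manifolds

Give $\Gamma$ a left-invariant word metric, with balls $B_R$ about $e$. Define a simplicial complex $K_R$ as follows.

- Its vertices are the cosets $\gamma H$, where $H$ is a finite subgroup generated by a subset of $B_R$. The trivial subgroup is included.
- Its simplices are the sets of at most $m_R=2^R|B_R|^2$ vertices that all meet a common ball of radius $R$.

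Each $K_R$ is locally finite, proper and cocompact, and $\log m_R=O(R)$. We give it the $\ell^1$ metric on barycentric coordinates. The union of the $K_R$ is the full simplex on the set of cosets of finite subgroups, so it is a model of $\underline E\Gamma$.

**Lemma 3.1.** *For each $R$ there are a spin $\Gamma$-manifold $P$ without boundary and equivariant maps $K_R\to P\to K_R$.*

*Proof.* By [LO, Corollary 2.7], $K_R$ carries an orthogonal $\Gamma$-vector bundle, of some rank $d$, on whose fibres the stabilizers act faithfully. Thus $\Gamma$ acts freely on the frame bundle $\mathrm{Fr}$.

The finite $O(d)$-CW complex $\mathrm{Fr}/\Gamma$ is an equivariant retract of a closed $O(d)$-manifold $U$: embed it in a representation and double a small invariant neighbourhood. Pull the covering $\mathrm{Fr}\to\mathrm{Fr}/\Gamma$ back to $\widetilde U\to U$. Since $\widetilde U$ maps to $\mathrm{Fr}$, the group $O(d)$ acts freely on it. So $P_0=\widetilde U/O(d)$ is a $\Gamma$-manifold with maps $K_R\to P_0\to K_R$.

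Let $P$ be the sphere bundle of $(TP_0)^{\oplus3}\oplus\mathbb R$. It has an equivariant section. Its tangent bundle is stably the pullback of the quaternionic bundle $(TP_0)^{\oplus4}$, so it is equivariantly spin. ∎

Let $(X,g)$ be as in Theorem A, and put $\mu=\operatorname{vol}_g$ and $\sigma=\inf\operatorname{Sc}_g>0$. Choose $\chi\in C_c^\infty(X)$, $\chi\ge0$, whose translates $\chi_\gamma$ sum to $1$. Choose $R_0\ge1$ such that $d(\gamma,\gamma')\le R_0$ whenever the supports of $\chi_\gamma$ and $\chi_{\gamma'}$ meet. Define
$$J(x)=\sum_\gamma\chi_\gamma(x)\{\gamma\}\in K_{R_0}.$$

A *contracting family* over $P$, with values in $K=K_R$, consists of bounded metrics $g_{t,p}$ on $X$ and Lipschitz maps $F_t\colon X\times P\to K$, for $t\ge1$. The metrics are smooth in $p\in P$. Everything is equivariant for the diagonal action and continuous in $t$, with bounds locally uniform in $t$. We require:

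- **(F1)** $S(g_{t,p},\mu)$ has a positive lower bound independent of $t$ and $p$.
- **(F2)** $F_t(x,p)$ and $J(x)$ lie in a common simplex.
- **(F3)** The Lipschitz constant of $F_t(\cdot,p)$ for $g_{t,p}$ tends to zero as $t\to\infty$, uniformly in $p$.

Fix an invariant metric $g_P$, and give $X\times P$ the metrics
$$h_t=g_{t,p}+\lambda_t^2g_P .\tag{3.1}$$
Choose the continuous function $\lambda_t$ sufficiently large. Then $S(h_t,\mu\otimes\operatorname{vol}_P)$ has a uniform positive lower bound, and the Lipschitz constant of $(F_t,\operatorname{pr}_P)$ tends to zero. Indeed, for fixed $t$, derivatives in unit $P$-directions tend uniformly to zero as $\lambda_t\to\infty$.

### The standard families

Let $D\ge10R_0$ be an integer and put $D^*=\lceil D^{3/2}\rceil$. Choose $P$ with maps $K_{D^*}\to P\xrightarrow{\pi}K_{D^*}$.

Let $a$ run over the vertices of the second barycentric subdivision of $K_{D^*}$. Each $a$ is a simplex of the first subdivision, and we call its dimension the *type* of $a$. There are at most $m_{D^*}$ types. The vertices of a simplex of the second subdivision have distinct types, and their finite stabilizers $\Gamma_a$ are **totally ordered by inclusion**.

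Choose equivariantly smooth functions $\theta_a\colon P\to[0,1]$, supported over the open star of $a$, with $\max_a\theta_a=1$. For example, require $\theta_a=1$ wherever the $a$-coordinate of $\pi$ is at least $1/m_{D^*}$.

Join two distinct orbits in $\Gamma_a\backslash\Gamma$ if their distance is at most $4D$. This graph has degree less than $|B_{4D}|$, so it has a proper colouring with $|B_{4D}|$ colours. Pull the colouring back to $\Gamma$, and make these choices equivariantly in $a$.

An *$a$-cluster* is a class of the equivalence relation on $\Gamma$ generated by "same colour and distance at most $4D$". For $\beta\in B_{4D}$, the elements $\gamma$ and $\gamma\beta$ have the same colour exactly when $\beta\in\gamma^{-1}\Gamma_a\gamma$. So the $a$-cluster of $\gamma$ is the coset
$$\gamma\,\big\langle B_{4D}\cap\gamma^{-1}\Gamma_a\gamma\big\rangle,\tag{3.2}$$
which is a vertex of $K_{4D}$.

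For a cluster $Q$ put
$$\psi_Q=\sum_\gamma\big(1-d(\gamma,Q)/D\big)_+\chi_\gamma .$$
Distinct $a$-clusters of one colour are more than $4D$ apart, so their functions have disjoint supports. For each type $k$ and colour $i$ define
$$\psi^{k,i}(x,p)=\sum_{a\text{ of type }k}\ \ \sum_{Q\text{ an $a$-cluster of colour }i}\theta_a(p)\psi_Q(x).$$
These functions are $\Gamma$-invariant, and the terms in each sum have disjoint supports. Since $\sum_\gamma d\chi_\gamma=0$, we have $|d_x\psi^{k,i}|\le s=C_0/D$, with $C_0$ independent of $D$.

There are $N=m_{D^*}|B_{4D}|$ functions, so $s^2\log(16N)=O(D^{-1/2})$. Take $D$ so large that $4D\le D^*$ and the loss in Theorem 2.1 is at most $\sigma/4$. Apply that theorem to $(g,\mu,\psi(\cdot,p))$ for each $p$. By part (a), the resulting $g_{t,p}$ and $\psi_t$ are equivariant and smooth in $p$. Condition (F1) holds.

For $a$ of type $k$ and an $a$-cluster $Q$ of colour $i$, define
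$$w_{a,Q}=(\psi_t^{k,i}-\tfrac12)_+\ \text{ on }\{\theta_a\psi_Q>0\},\qquad w_{a,Q}=0\ \text{ elsewhere}.$$
This function vanishes where $\theta_a\psi_Q<\frac25$, so it inherits the Lipschitz bounds of $\psi^{k,i}_t$.

At each point at most $N$ of these weights are nonzero, and one of them is at least $\frac3{10}$. To see the latter, choose $a$ with $\theta_a(p)=1$ and a cluster $Q$ containing some $\gamma_0$ with $\chi_{\gamma_0}(x)>0$. Then $\psi_Q(x)\ge\frac9{10}$. Hence
$$F_t=\frac{\sum w_{a,Q}\,Q}{\sum w_{a,Q}}\tag{3.3}$$
satisfies (F3).

It remains to check (F2). Fix $(x,p)$ and $\gamma_0$ as above. Every cluster with $\theta_a(p)\psi_Q(x)>0$ meets $\gamma_0B_{2D}$. For fixed $\gamma$, the sets $B_{4D}\cap\gamma^{-1}\Gamma_a\gamma$ with $\theta_a(p)>0$ form a chain of nonempty subsets of $B_{4D}$. So (3.2) takes at most $|B_{4D}|$ values for this $\gamma$.

Together with the support of $J(x)$, at most $2|B_{4D}|^2\le m_{4D}$ cosets therefore occur. They span a simplex of $K_{4D}$ that does not depend on $t$. Thus we have a contracting family with values in $K_{4D}$, which we call *standard*. This count does not involve the number of types, which is why the target is small enough to map to $P$.

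## 4. Proof of Theorem A

### Cycles

We use equivariant E-theory in its graded form [HG]. For a locally compact $\Gamma$-space $Z$, put $\mathcal K_m(Z)=E_\Gamma(C_0(Z),\mathbb Cl_m)$. If $Z$ is the complement of the subspace in a finite proper $\Gamma$-CW pair, this is the K-homology of the pair.

Dirac operators are Clifford-linear. Spinors for different metrics are identified pointwise, with the usual density factor. Metrics vary continuously in the uniform $C^\infty$ topology of a reference metric of bounded geometry, so their Dirac operators vary norm-resolvent continuously.

The following lemma is standard; compare [Roe].

**Lemma 4.1.** *Given $\zeta\in C_0(\mathbb R)$ and $\varepsilon>0$, there is $R$ with the following properties. Let $U$ be open in a complete spin manifold, and let $\xi$ be an $L^2$-spinor supported at distance greater than $R$ from the complement of $U$.*

1. *If another complete spin manifold contains $U$, then $\zeta(\mathcal D)\xi$ and $\zeta(\mathcal D')\xi$ are both within $\varepsilon\|\xi\|$ of a common spinor supported in $U$.*
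2. *If $\mathcal D^2\ge c_0^2$ on $C_c^\infty(U)$ and $\zeta\in C_0(-c_0,c_0)$, then $\|\zeta(\mathcal D)\xi\|\le\varepsilon\|\xi\|$.*

*Proof.* For (1), approximate $\zeta$ uniformly by a function with compactly supported Fourier transform, and use finite propagation.

For (2), choose an even $\zeta_1\in C_0(-c_0,c_0)$ with $\zeta_1\ge|\zeta|^2$. Let $T\ge c_0^2$ be the Friedrichs extension of $\mathcal D^2$ on $U$. The same approximation, applied to the cosine propagators, shows that $\zeta_1(\mathcal D)\xi$ is close to $\zeta_1(\sqrt T)\xi=0$. Finally, $\|\zeta(\mathcal D)\xi\|^2\le\langle\zeta_1(\mathcal D)\xi,\xi\rangle$. ∎

Let $Z$ be an invariant open subset of a locally compact proper $\Gamma$-space $\overline Z$ with an invariant metric. A *cycle over $Z$* consists of a spin manifold $Y^m$ with a spin action of $\Gamma$, complete invariant metrics $k_t$, equivariant maps $G_t\colon Y\to\overline Z$ and closed sets $A_t\subset Y$, for $t\ge1$. The metrics and maps are continuous in $t$. We require:

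- **(C1)** $\sup\{d(G_ty,G_ty'):d_{k_t}(y,y')\le1\}\to0$.
- **(C2)** $\mathcal D_t^2\ge c_0^2$ on $C_c^\infty(Y\setminus A_t)$, for some fixed $c_0>0$.
- **(C3)** The $G_t$-preimage of a compact subset of $Z$ meets each $R$-neighbourhood of $A_t$ in a relatively compact set.

Consider
$$\zeta\otimes a\longmapsto\zeta(\mathcal D_t)\,(a\circ G_t),\qquad\zeta\in C_0(-c_0,c_0),\quad a\in C_0(Z).\tag{4.1}$$
These operators are compact by (C3), Rellich's lemma and Lemma 4.1(2).

By (C1) and inf-convolution, $a\circ G_t$ is uniformly $o(1)$-close to a function with Lipschitz constant $o(1)$. The resolvent identity then shows that the two factors in (4.1) commute asymptotically. The inclusion $C_0(-c_0,c_0)\subset C_0(\mathbb R)$ is a graded homotopy equivalence, so (4.1) defines a class in $\mathcal K_m(Z)$.

This class is invariant under homotopies that satisfy (C1)–(C3) uniformly. It is compatible with restriction to invariant open subsets and with closed inclusions of targets. We need three further properties.

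**(K1)** Two families of metrics that agree outside $A_t$ give the same class. Linear interpolation preserves (C1), since every convex combination dominates half of one of the two metrics.

**(K2)** Suppose that $G_t$ is proper over $Z$. Suppose also that it deforms to a constant family $G$, properly over $Z$ and through uniformly continuous equivariant maps. Then the class is $G_*[G^{-1}Z]$.

To see this, take $A_t=Y$. By (K1), replace $k_t$ by $\lambda_t^2k_1$, with $\lambda_t$ so large that (C1) holds throughout the deformation. The result is $\zeta(\mathcal D_1/\lambda_t)(a\circ G)$, the usual representative of the Dirac class.

**(K3)** Taking the product with $(P',\lambda_t^2g_{P'})$, where $P'$ is a spin $\Gamma$-manifold and $\lambda_t\to\infty$, gives the external product with $[P']$. This is the definition of the external product, together with the fact that the comultiplication maps $C_0(-c_0,c_0)$ into $C_0(-c_0,c_0)\hat\otimes C_0(\mathbb R)$; compare [Ze].

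Next we explain how to remove a parameter manifold. Let $i\colon\overline Z\to P$ be equivariant. The exponential map identifies a neighbourhood of its graph in $Z\times P$ with $i^*TP$. Restriction to this neighbourhood, followed by the Thom isomorphism, gives
$$\Theta_i\colon\mathcal K_{m+\dim P}(Z\times P)\to\mathcal K_m(Z).$$
This map commutes with open restrictions and closed inclusions over $P$. It satisfies
$$\Theta_i(x\times[P])=x,\qquad\Theta_{(i,i')}(x'\times[P'])=\Theta_i(x').\tag{4.2}$$
The first identity is the local Bott–Dirac identity [Ka, Theorem 4.8], pulled back along $i$. The second follows from it and the multiplicativity of Thom classes.

### Definition of $\rho$

Take a contracting family over $P$ with values in $K$, and suppose that $K$ maps equivariantly to $P$. Let $C=([0,1]\times X)\cup_JK$ be the mapping cylinder, and put $Z=C\setminus(\{0\}\times X)$. Then $\mathcal K_*(Z)=K_*^\Gamma(K,X)$. Let $i$ be the composite $C\to K\to P$.

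On $Y=\mathbb R\times X\times P$ define $G_t=(\Phi_t,\operatorname{pr}_P)$, where
$$\Phi_t(u,x,p)=\begin{cases}(0,x),&u\le0,\\(u,x),&0\le u\le1,\\(2-u)J(x)+(u-1)F_t(x,p),&1\le u\le2,\\F_t(x,p),&u\ge2.\end{cases}$$
We orient $\mathbb R\times X$ so that $X$ is the boundary of $[0,\infty)\times X$.

With $h_t$ from (3.1), choose metrics $k_t\ge du^2+h_t$ that equal $du^2+h_t$ for $u\ge4$. Choose them so large for $u\le3$ that (C1) holds. This is possible because $G_t$ is uniformly continuous, and its Lipschitz constant on $\{u\ge2\}$ already tends to zero.

Put $A_t=\{u\le4\}$. Condition (C2) follows from (2.1). Condition (C3) follows from (F2) and the properness of $J$. So we have a cycle over $Z\times P$. Its class does not depend on $k_t$, by (K1), or on the sufficiently large function $\lambda_t$, by interpolation. Applying $\Theta_i$ gives a class in $K^\Gamma_{n+1}(K,X)$.

**Definition.** $\rho(X,g)$ is the image in $K_{n+1}^\Gamma(\underline E\Gamma,X)$ of the class of a standard family with $D$ sufficiently large.

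### Independence of choices

Consider two standard constructions, and mark the second by primes. Their generating sets, functions $\chi$ and constants $C_0$ may differ. It suffices to treat large scales with $D/2\le D'\le2D$, since any two large scales are joined by a chain of such pairs.

The two word metrics are bi-Lipschitz equivalent. Hence there is a constant $C_1$ such that, for every $(x,p,p')$, the two simplices found at the end of Section 3 lie in one simplex of $K=K_{C_1D}$. Since $D^*/D\to\infty$, for large $D$ this complex lies in both $K_{D^*}$ and $K'_{D'^*}$. It therefore maps to both $P$ and $P'$.

By (K1), (K3) and (4.2), we can compute both classes with target $K$ and parameter manifold $P\times P'$. We can also use $J$ for both. Indeed, the straight-line homotopy from $J'$ to $J$ gives a homotopy of cycles in the mapping cylinder of $[0,1]\times X\to K$.

Now apply Theorem 2.1 to the datum $(g_{t_1,p},\mu,\psi'(\cdot,p'))$, with the bound $s'$. This is allowed because $g_{t_1,p}\ge g$. Denote the metrics and maps obtained at time $t_2$ by $g_{t_1,t_2}$ and $F'_{t_1,t_2}$. Then
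$$g_{t_1,t_2}\ge g_{t_1},\qquad S(g_{t_1,t_2},\mu)\ge\sigma/2 .$$
For $0\le\tau\le1$, consider successively
$$(g_{t,\tau t},\,F_t),\qquad\big(g_{t,t},\,(1-\tau)F_t+\tau F'_{t,t}\big),\qquad\big(g_{(1-\tau)t,t},\,F'_{(1-\tau)t,t}\big).$$
These satisfy (F1)–(F3) uniformly in $\tau$, and they join the first standard family to the second. So the two classes agree.

Property (2) follows. An isomorphism carries standard constructions to standard constructions, and on a disjoint union the construction acts componentwise.

### Property (1)

The boundary map is restriction to $(0,1)\times X\subset Z$, followed by desuspension. Over $(0,1)\times X\times P$, each $G_t$ is the identity. By (K2), the restricted cycle represents $[(0,1)\times X]\times[P]$. Now apply (4.2).

### Property (3)

Let $\widehat V=((-\infty,0]\times X)\cup V$. Choose $\chi$ on $V$ independent of the collar coordinate, and extend it constantly along the cylinder. Carry out the standard construction on $\widehat V$ and on $X$ with the same $D$, $s$, $P$, $\theta_a$ and colourings. This makes sense on $\widehat V$, which has bounded geometry and satisfies the same bounds on the functions $\chi_\gamma$ as $V$.

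By Theorem 2.1(b), the resulting $(\hat g_{t,p},\hat\psi_t)$ converge to $(du^2+g_{t,p},\psi_t)$ as $u\to-\infty$. The convergence is uniform in $p$, by equivariance and cocompactness.

Choose a sufficiently large continuous function $T(t)>0$. Interpolate on $[-T-1,-T]$ so that these data equal their limits for $u\le-T-1$. This preserves a uniform positive lower bound for $S$, the displacement bound $\frac1{10}$, and a gradient bound $2^{2-t}s$. Formulas (3.1) and (3.3) now give $\hat h_t$ and $\widehat F_t$. We use the same $\lambda_t$ on both manifolds.

Translate the cycle defining $\rho(X,g)$ in the $u$-direction so that
$$A_t=\{u\le-T(t)-1-t\}.$$
This does not change its class. Define a second cycle on $\widehat V\times P$, with the same sets $A_t$. It uses the data of the translated cycle for $u\le-T-1$, and uses $\hat h_t$ and $(\widehat F_t,\operatorname{pr}_P)$ elsewhere.

Regard the operators (4.1) of both cycles as acting on one Hilbert space, by identifying the two manifolds along $\{u\le0\}$ and extending by zero. Split $a\circ G_t$ at $u=-T-1-t/2$.

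- On the part to the left of this level, the two operators differ by $o(1)$, by Lemma 4.1(1).
- On the remaining part, each operator is $o(1)$, by Lemma 4.1(2).

So the two cycles have the same class.

The maps of the second cycle are proper over $Z\times P$, because $V$ is cocompact. Deform $\widehat F_t$ linearly to $J$, and then slide the part that maps onto the cylinder of $C$ to a fixed position. The result is a constant family $\Phi\times\operatorname{id}_P$, where $\Phi$ represents the canonical map of pairs $(V,\partial V)\to(C,X)$. By (K2), the class is $\Phi_*[V,\partial V]\times[P]$. Applying (4.2) proves (3) and completes the proof of Theorem A. ∎

## 5. Rho numbers and moduli spaces

We use the following published results.

**(I) The rational Chern character** [Lü]. For proper $\Gamma$-CW pairs there is a natural transformation
$$\operatorname{ch}^e\colon K^\Gamma_*(A,B)\to H_*(A/\Gamma,B/\Gamma;\mathbb Q).$$
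It commutes with boundary maps and group isomorphisms, and it is the ordinary Chern character for free actions. The map $B\Gamma\to\underline E\Gamma/\Gamma$ is a rational homology equivalence.

**(II) The delocalized Chern character** [Ma]; see also [BZ, Section 2]. There is a natural isomorphism
$$\operatorname{ch}^{\rm del}\colon K_m^\Gamma(\underline E\Gamma,E\Gamma)\otimes\mathbb C\cong\bigoplus_{k\equiv m\ (2)}H_k(\Gamma;F).$$
Let $H=\langle\gamma\rangle$ be finite, let $\Sigma^k\to BZ_\gamma$ be a closed stably framed manifold, and let $\eta\in R(H)$. Write $\langle\Sigma,\eta\rangle$ for the class induced from $[\Sigma]\times\eta$ along $Z_\gamma\times H\to\Gamma$. Its Chern character is the image of the product of the fundamental class of $\Sigma$ with the character of $\eta$.

**(III) Realization for cyclic groups** [XYZ, Theorem 3.2]. Let $H$ be finite cyclic and $j\ge1$. The space $\{\eta\in R(H)\otimes\mathbb Q:\bar\eta=(-1)^q\eta\}$ is spanned by the indices of closed spin $H$-manifolds of dimension $4j+2q$ on which $H$ acts freely outside an invariant submanifold of codimension $4$.

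**(IV) Gromov–Lawson surgery** [SZ, Section 3]. Let $M$ be as in Theorem C. A spin bordism over $B\Gamma$ from a psc manifold to $(M,c_M)$ can be modified by interior surgeries so that the psc metric extends over it, as a product near the boundary.

### Proof of Theorem B

Given a psc spin manifold over $Y$, apply Theorem A to its induced $\Gamma$-covering and push the class to $K^\Gamma_{n+1}(\underline E\Gamma,\widetilde Y)$. The result is additive by (2). By (3), it vanishes on psc boundaries over $Y$, because it then comes from $K^\Gamma_{n+1}(\widetilde Y,\widetilde Y)=0$. So $\rho$ is defined on $\operatorname{Pos}^{\rm spin}_n(Y)$, and (I) and (II) give the stated homomorphism.

Let $A_{k,q}\subset K^\Gamma_k(\underline E\Gamma,E\Gamma)\otimes\mathbb Q$ be the rational span of the classes $\langle\Sigma,\eta\rangle$ with $\dim\Sigma=k$ and $\bar\eta=(-1)^q\eta$. Stably framed manifolds span rational homology. So by (II), $\operatorname{ch}^{\rm del}A_{k,q}$ lies in $H_k(\Gamma;F^q)$ and spans it over $\mathbb C$. Consequently
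$$K^\Gamma_m(\underline E\Gamma,E\Gamma)\otimes\mathbb Q=\bigoplus_{k\equiv m\ (2),\ q}A_{k,q},\qquad A_{k,q}\otimes\mathbb C\cong H_k(\Gamma;F^q).\tag{5.1}$$

Let $\mathcal N$ be the kernel of $\operatorname{Pos}_n^{\rm spin}(B\Gamma)\to\Omega_n^{\rm spin}(B\Gamma)$. We claim that
$$A_{k,q}\subset\mathbb Q\,\rho(\mathcal N)\qquad\text{if }k=n+1-4j-2q\text{ with }j\ge1.\tag{5.2}$$
We use the cycles of [XYZ]. Take $U$ as in (III), and let $\widetilde\Sigma$ be the $Z_\gamma$-covering of $\Sigma$. Put
$$W=\Gamma\times_{Z_\gamma\times H}(\widetilde\Sigma\times U).$$
The kernel of $Z_\gamma\times H\to\Gamma$ acts freely on $\widetilde\Sigma\times U$. So $W$ is a spin $\Gamma$-manifold of dimension $n+1$ that represents $\langle\Sigma,\operatorname{ind}U\rangle$.

The action on $W$ is free outside an invariant submanifold of codimension $4$. A tubular neighbourhood $W_+$ of this submanifold has an invariant psc metric that is a product near the boundary: use an invariant connection and small torpedo metrics on the normal discs. Let $W_-$ be the closure of its complement.

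The psc manifold $\partial W_+/\Gamma$ bounds $W_-/\Gamma$, up to orientation, so its class lies in $\mathcal N$. By Theorem A(3), its rho class is the image of $[W_+,\partial W_+]$. This equals the image of $[W]$ in $K^\Gamma_{n+1}(\underline E\Gamma,E\Gamma)$, because $W_-$ maps to $E\Gamma$. This proves (5.2), and the rank bound follows from (5.1). ∎

### A divisibility argument

Let $\mathcal F$ be a set of linear functionals on a rational or complex vector space. For a vector $x$, let $\operatorname{Per}(x)\subset\mathbb C$ be the additive group generated by the numbers $\varphi(x)$ with $\varphi\in\mathcal F$.

**Lemma 5.1.** *Suppose every $\operatorname{Per}(x)$ is finitely generated. Let $\Pi$ be an additive subgroup on which some $\varphi\in\mathcal F$ is nonzero. Let $\mathcal X$ be a nonempty set with*
$$\mathcal X+\Pi\subset\mathcal X\subset\mathbb Q\Pi .$$
*Then $\operatorname{Per}$ takes infinitely many values on $\mathcal X$.*

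*Proof.* After adding an element of $\Pi$ if necessary, we find $x\in\mathcal X$ with $\operatorname{Per}(x)\neq0$. Choose an integer $l\ge1$ with $lx\in\Pi$. For every integer $m\ge0$, the vector $(1+ml)x$ lies in $\mathcal X$. Its period group is $(1+ml)\operatorname{Per}(x)$. These groups are pairwise distinct, since $\operatorname{Per}(x)$ is a nonzero free abelian group of finite rank. ∎

### Proof of Theorem C

In each case we define a vector $x(g)$ for every psc metric $g$ on $M$. We then apply Lemma 5.1 to the set $\mathcal X$ of these vectors.

*Case (a).* Put $k=n+1-4j-2q$. Let $x(g)$ be the component of $\operatorname{ch}^{\rm del}\rho(M,g)$ in $H_k(\Gamma;F^q)$, and let $\Pi$ be the corresponding image of $\mathcal N$. Let $\mathcal F$ be the set of all integral functionals.

Every vector is a finite complex combination of integral homology classes of centralizers, so its period group is finitely generated. By (5.1) and (5.2), $\Pi$ spans $H_k(\Gamma;F^q)$ over $\mathbb C$, and $\mathcal X\subset\mathbb Q\Pi$. By hypothesis, some element of $\mathcal F$ is therefore nonzero on $\Pi$.

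If $[L]\in\mathcal N$, then $M\sqcup L$ is spin bordant to $M$ over $B\Gamma$. By (IV), there is a psc metric $g'$ with $[M,g']=[M,g]+[L]$. Hence $\mathcal X+\Pi\subset\mathcal X$.

*Case (b).* Put $k=n+1-4j$. Let $x(g)\in H_k(B\Gamma,M;\mathbb Q)$ be the degree-$k$ part of $\operatorname{ch}^e\rho(\widetilde M,g)$. Let $\mathcal F=H^k(B\Gamma,M;\mathbb Z)$. All period groups are then cyclic.

Let $\Pi$ be the image of $\Omega_{n+1}^{\rm spin}(B\Gamma)$ under the degree-$k$ Chern character, mapped to $H_k(B\Gamma,M;\mathbb Q)$. Products of stably framed manifolds with K3 surfaces show that $\mathbb Q\Pi$ is the image of $H_k(B\Gamma;\mathbb Q)$. By Theorem A(1),
$$\partial x(g)=\widehat A_j(M)\cap[M]=0,$$
so $\mathcal X\subset\mathbb Q\Pi$. The class in the hypothesis lifts to an element of $\mathcal F$ that is nonzero on $\Pi$.

Let $W^{n+1}$ be a closed spin manifold over $B\Gamma$. Apply (IV) to $(M\times[0,1])\sqcup W$. We obtain a psc bordism $V$ from $g$ to some metric $g'$. Interior surgeries preserve the relative bordism class, so $[V,\partial V]=[W]$ in $K_{n+1}(B\Gamma,M)$. By Theorem A(2) and (3), $x(g')-x(g)$ is the image of $[W]$. Hence $\mathcal X+\Pi\subset\mathcal X$.

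*Conclusion.* In both cases, Lemma 5.1 shows that $g\mapsto\operatorname{Per}(x(g))$ takes infinitely many values. This function is locally constant, because isotopic psc metrics are concordant.

Let $G\subset\operatorname{Diff}(M)$ be the finite-index subgroup that preserves the orientation and the isomorphism class of the spin structure. By Theorem A(2), $x$ is $G$-equivariant for the induced linear action on homology. This action permutes $\mathcal F$, so $\operatorname{Per}(x(g))$ is $G$-invariant.

It follows that
$$g\longmapsto\{\operatorname{Per}(x(\Psi^*g)):\Psi\in\operatorname{Diff}(M)\}$$
is a locally constant, diffeomorphism-invariant function whose values are finite sets. The union of these sets is infinite, so the function takes infinitely many values. Therefore $\mathcal M^+(M)$ has infinitely many components. ∎

### Proof of Corollary D

Inversion interchanges the two distinct summands of $H_k(\Gamma;F)$ that belong to $[\gamma]$ and $[\gamma^{-1}]$. So a class in $H^k(Z_\gamma;\mathbb Z)$ with nonzero rational image is nonzero on both $H_k(\Gamma;F^0)$ and $H_k(\Gamma;F^1)$.

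If $n\equiv1\pmod4$, apply Theorem C(a) with $k=0$ and $q=1$. If $n\ge6$ is even, write $n=4j+2q$ with $j\ge1$. Then apply Theorem C(a) with $k=1$, using the surjection $Z_\gamma\to\mathbb Z$. ∎

## References

- [BZ] N. Bárcenas, R. Zeidler, *Positive scalar curvature and low-degree group homology*, arXiv:1709.07216.
- [CGM] A. Connes, M. Gromov, H. Moscovici, *Group cohomology with Lipschitz control and higher signatures*, Geom. Funct. Anal. 3 (1993).
- [CWXY] X. Chen, J. Wang, Z. Xie, G. Yu, *Delocalized eta invariants, cyclic cohomology and higher rho invariants*, arXiv:1901.02378.
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [HG] N. Higson, E. Guentner, *Group C\*-algebras and K-theory*, in Lecture Notes in Math. 1831, Springer, 2004.
- [HKK] S. Hirsch, D. Kazaras, M. Khuri, *Spacetime harmonic functions and the mass of 3-dimensional asymptotically flat initial data for the Einstein equations*, J. Differential Geom. 122 (2022).
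- [Ka] G. Kasparov, *Equivariant KK-theory and the Novikov conjecture*, Invent. Math. 91 (1988).
- [LO] W. Lück, B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001).
- [Lü] W. Lück, *Chern characters for proper equivariant homology theories and applications to K- and L-theory*, J. Reine Angew. Math. 543 (2002).
- [Ma] M. Matthey, *The Baum–Connes assembly map, delocalization and the Chern character*, Adv. Math. 183 (2004).
- [MWXYZ] Q. Ma, J. Wang, Z. Xie, G. Yu, B. Zhu, *Positive scalar curvature and higher $\widehat A$-genera*, arXiv:2612.11678.
- [O1] OpenAI, *Positive scalar curvature forces rational inessentiality*, preprint, September 2026, github.com/openai/math.
- [O2] OpenAI, *A torsion-free counterexample to reduced Baum–Connes injectivity*, preprint, September 2026, github.com/openai/math.
- [PS] P. Piazza, T. Schick, *Groups with torsion, bordism and rho-invariants*, arXiv:math/0604319.
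- [PSZ] P. Piazza, T. Schick, V. F. Zenobi, *Mapping analytic surgery to homology, higher rho numbers and metrics of positive scalar curvature*, arXiv:1905.11861.
- [Roe] J. Roe, *Positive curvature, partial vanishing theorems and coarse indices*, Proc. Edinb. Math. Soc. 59 (2016).
- [SZ] T. Schick, V. F. Zenobi, *Positive scalar curvature due to the cokernel of the classifying map*, SIGMA 16 (2020), 129.
- [WXY] S. Weinberger, Z. Xie, G. Yu, *Additivity of higher rho invariants and nonrigidity of topological manifolds*, Comm. Pure Appl. Math. 74 (2021).
- [XY] Z. Xie, G. Yu, *Higher rho invariants and the moduli space of positive scalar curvature metrics*, arXiv:1310.1136.
- [XYZ] Z. Xie, G. Yu, R. Zeidler, *On the range of the relative higher index and the higher rho-invariant for positive scalar curvature*, arXiv:1712.03722.
- [Ze] R. Zeidler, *Positive scalar curvature and product formulas for secondary index invariants*, J. Topol. 9 (2016).
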